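\documentclass{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cT{\mathcal T}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\m{\mathsf m}
\def\eps{\varepsilon}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[Rough data and sharp bounds for Dipolar BEC]{Scattering for Dipolar Quantum Gases with infinite energy, and sharp bounds below the ground state threshold}
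\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B40, 82C10}
\keywords{Gross-Pitaevskii equation, dipolar BEC, scattering, low regularity, interaction Morawetz estimate}

\begin{document}

\begin{abstract}
Bellazzini and Forcella proved that finite energy solutions of the untrapped dipolar Gross-Pitaevskii equation scatter if they lie below the ground state level and have positive virial. We extend this theorem to data in $H^{1/2}(\R^3)$, the critical regularity, with the threshold condition imposed on a truncated energy. The true energy may be infinite. In the stable regime it follows that all data in $H^s$, $\frac12<s\le1$, give global solutions which scatter. For finite energy data at relative distance $\delta$ below the threshold, we prove that the largest value of $\|u\|_{L^8_tL^4_x}^8$ is of order $\log(1/\delta)$. Neither uniqueness nor nondegeneracy of ground states is used. The main new tool is a many-particle virial inequality whose weight is almost isotropic wherever mass is present.
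\end{abstract}

\maketitle

\section{Introduction}
In a condensate of atoms with a large magnetic moment, the particles feel a long range force which attracts in some directions and repels in others. If the trap is switched off and the dipoles point along $e_3=(0,0,1)$, the mean field dynamics is described, in dimensionless variables, by
\begin{equation}\label{GP}
i\partial_tu+\frac12\Delta u=\lambda_1|u|^2u+\lambda_2(K\ast|u|^2)u,\qquad u(0)=u_0,\qquad K(x)=\frac{x_1^2+x_2^2-2x_3^2}{|x|^5},
\end{equation}
where $(t,x)\in\R\times\R^3$ and $\lambda_1,\lambda_2\in\R$. The local theory in $H^1$ is due to Carles, Markowich and Sparber \cite{CMS}, who also showed that $\hat K(\xi)=4\pi\xi_3^2/|\xi|^2-4\pi/3$. Set $\mu=\min_{\xi\ne0}(\lambda_1+\lambda_2\hat K(\xi))$. One speaks of the \emph{unstable regime} if $\mu<0$ and of the \emph{stable regime} if $\mu\ge0$. We use the functionals
\[
\cT(u)=\int|\nabla u|^2,\quad \cP(u)=\int\lambda_1|u|^4+\lambda_2(K\ast|u|^2)|u|^2,\quad \cE=\frac12(\cT+\cP),\quad \cG=\cT+\frac32\cP.
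\]
The mass $\|u\|_{L^2}^2$ and the energy $\cE$ are conserved. The ground state level at mass $c>0$ is
\[
\gamma(c)=\inf\{\cE(f):\ f\in H^1,\ \|f\|_{L^2}^2=c,\ \cG(f)=0\}=\gamma(1)/c.
\]
In the unstable regime it is positive and is attained by the profile of a standing wave, see \cite{AS} and \cite[Theorem 1.1]{BJ}. In the stable regime $\cP\ge0$ and $\gamma(c)=+\infty$.

\begin{definition}
Let $U(t)=e^{it\Delta/2}$. A global solution \emph{scatters in $H^s$} if $U(-t)u(t)$ has limits in $H^s$ as $t\to+\infty$ and as $t\to-\infty$.
\end{definition}

Our starting point is the following theorem of Bellazzini and Forcella, the dipolar counterpart of \cite{HR,DHR}.

\begin{theorem}[\cite{BF}]\label{thm:BF}
Let $u_0\in H^1$ have mass $c$. If $\cG(u_0)>0$ and $\cE(u_0)<\gamma(c)$, then the solution of \eqref{GP} is global and scatters in $H^1$.
\end{theorem}

Dinh, Forcella and Hajaiej \cite{DFH} later studied data at and above the threshold. Their scattering results require $\lambda_1+\lambda_2\hat K$ to be negative everywhere. Both papers need finite energy, and both argue by compactness, so they give no explicit bound on the solution.

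The symmetry $u\mapsto\theta u(\theta^2t,\theta x)$ preserves the norms of $\dot H^{1/2}$ and $L^8_tL^4_x$, so finite energy is half a derivative more than scaling requires. Our main result removes this assumption. For $f\in H^{1/2}$ and $N>0$, let $f_{\le N}$ be the smooth truncation of $f$ to frequencies $|\xi|\le N$, and put
\begin{gather*}
\cT_N(f)=\frac1{(2\pi)^3}\int\min\{|\xi|^2,N|\xi|\}|\hat f(\xi)|^2\,d\xi,\\
\cE_N(f)=\frac12\big(\cT_N(f)+\cP(f_{\le N})\big),\qquad \cG_N(f)=\cT_N(f)+\frac32\cP(f_{\le N}).
\end{gather*}

\begin{theorem}\label{main}
For all $\lambda_1,\lambda_2\in\R$ there are $C_0,N_0>1$ with the following property. Let $u_0\in H^{1/2}$ have mass $c>0$, and suppose that for some $N\ge N_0/c$
\begin{equation}\label{hyp}
\cG_N(u_0)>0,\qquad\cE_N(u_0)<\gamma_N(c),\qquad\text{where}\quad\frac1{\gamma_N(c)}=\frac1{\gamma(c)}+\frac{e^{C_0\sqrt{\log(cN)}}}N.
\end{equation}
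Then \eqref{GP} has a unique solution $u\in\mathcal C(\R;H^{1/2})\cap L^8L^4$. It satisfies $\|u\|_{L^8L^4}\le(cN)^{100}$ and scatters in $H^{1/2}$. If $u_0\in H^s$ with $\frac12\le s\le1$, then $u\in\mathcal C(\R;H^s)$ and $u$ scatters in $H^s$.
\end{theorem}

\begin{remark}
For $u_0\in H^1$ the three quantities in \eqref{hyp} converge to $\cG(u_0)$, $\cE(u_0)$ and $\gamma(c)$ as $N\to\infty$. Hence Theorem \ref{main} contains Theorem \ref{thm:BF}. For large $N$, condition \eqref{hyp} survives if one adds to a datum of Theorem \ref{thm:BF} any $w$ with frequencies above $N$ and with $N\|w\|_{H^{1/2}}^2$ small. The energy of the sum can be arbitrarily large or infinite.
\end{remark}

In the setting of Theorem \ref{thm:BF} we also find the optimal size of the scattering norm.

\begin{theorem}\label{thm:log}
In the unstable regime, let $\mathcal S(\delta)$ be the supremum of $\|u\|_{L^8L^4}^8$ over all $u_0\in H^1$ with $\cG(u_0)>0$ and $\cE(u_0)\le(1-\delta)\gamma(\|u_0\|_{L^2}^2)$. There is $C=C(\lambda_1,\lambda_2)$ such that
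\[
C^{-1}\log\frac1\delta\le\mathcal S(\delta)\le C\log\frac1\delta,\qquad0<\delta\le\frac12.
\]
\end{theorem}

\begin{remark}
For pure power nonlinearities, logarithmic asymptotics with the exact constant were obtained by Duyckaerts and Merle \cite{DM} and by Ma \cite{Ma}. They use the spectrum of the linearized operator and the classification of threshold solutions. Our upper bound uses only the definition of $\gamma(c)$. We do not identify the constant.
\end{remark}

Both theorems rest on a new virial estimate. The anisotropic Hessian of the usual Morawetz weights meets a dipolar stress tensor which has no sign, even in the stable regime. Only the trace of this tensor is controlled. We therefore apply the virial identity to a product of $k$ copies of $u$, as was done for $k=2$ in \cite{CKSTT} and for $k=4$ in \cite{CHVZ}, but with $k$ large. The weight is the value function of the convex clustering problem of statistics \cite{HJBV}. It produces a bounded vector field whose Jacobian is close to the identity wherever there is mass, and all losses are polynomial. The closest earlier constructions known to us are the interaction estimate of Dodson and Murphy \cite{DMu} and the mass-adapted multipliers which Yang \cite{Y} introduced to prove blow-up. Near the threshold we add a discriminant argument in the spirit of Banica \cite{Ban}.

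The second ingredient of Theorem \ref{main} is the almost conservation of $\cE(u_{\le N})$ over very long times. For the defocusing cubic NLS, scattering below the energy space goes back to \cite{Bou,CKSTT}. The range $s>\frac12$ was reached by Dodson \cite{Dod} for radial data and recently by Su and Zhao \cite{SZ} in general. Radial data in $\dot H^{1/2}$ are treated in \cite{CSSWZ}. The principle of Section \ref{sec:ac}, which is to pair high frequency mass with low frequency energy in a fixed direction and then induct on frequency, is the one used in \cite{SZ}; see also \cite{PV} for directional identities. For \eqref{GP} there are two further difficulties: the energy flux is nonlocal, and in the unstable regime the energy density is not positive.

We end with the stable regime. If $0\ne u_0\in H^s$ and $\frac12<s\le1$, then $\cT_N(u_0)\le N^{2-2s}\|u_0\|_{\dot H^s}^2$ and $0\le\cP((u_0)_{\le N})\lesssim\|u_0\|_{L^3}^2\cT_N(u_0)$, while $\gamma_N(c)=N^{1-o(1)}$. So \eqref{hyp} holds for large $N$, and we obtain the following extension of \cite{SZ} (the case $\lambda_2=0$) and of \cite{BF} (the case $s=1$).

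\begin{corollary}
In the whole stable regime, including its boundary, every $u_0\in H^s$ with $\frac12<s\le1$ gives a global solution of \eqref{GP} which scatters in $H^s$.
\end{corollary}

We do not reach arbitrary data in $H^{1/2}$ in the stable regime, because of the factor $e^{C_0\sqrt{\log(cN)}}$. The exponent $100$ has not been optimized.

\subsection{Notations}
We write $\m f=\lambda_1f+\lambda_2K\ast f$ and $F(u)=\m(|u|^2)u$. The operator $\m$ is bounded on $L^p$ for $1<p<\infty$. We set $\|f\|_p=\|f\|_{L^p(\R^3)}$, $\langle f,g\rangle=\Re\int f\bar g$ and $L^q_IL^r=L^q(I;L^r)$. The interval is omitted when it is $\R$ or is clear from the context. For matrices, $|\cdot|$ is the operator norm and $A:B=\sum A_{ij}B_{ij}$.

Fix a smooth radial $\varphi$ with $0\le\varphi\le1$, equal to $1$ for $|\xi|\le\frac12$ and to $0$ for $|\xi|\ge1$. Then $f_{\le L}=P_{\le L}f$ has Fourier transform $\varphi(\xi/L)\hat f$, and $f_{>L}=f-f_{\le L}$. We put $2^\N L=\{L,2L,4L,\dots\}$.

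Solutions are meant in the sense of Duhamel's formula. A solution is \emph{regular} if it is continuous in every $H^k$ and has mass one. Constants $C$, and those hidden in $\lesssim$ and $\sim$, depend only on $\lambda_1,\lambda_2$. By scaling it suffices to prove Theorem \ref{main} and the upper bounds below for $c=1$. We write $\gamma=\gamma(1)$.

\section{Variational Estimates}
For $f\in H^1$ set
\[
y(f)=\Big(\frac{\max\{0,-\cP(f)\}}{4\gamma}\Big)^{1/3},\qquad d(f)=1-y(f).
\]
These depend only on $|f|$. In the stable regime $y=0$.

\begin{lemma}\label{lem:var}
Let $\|f\|_2\le1$. Then $\frac32\cP(f)\ge-y(f)\cT(f)$. In the unstable regime we have moreover:
\begin{itemize}
\item[(1)] $\cT(f)\ge6\gamma y(f)^2$;
\item[(2)] if $\cE(f)\le(1-\delta)\gamma$ with $\delta>0$, then $\cT(f)\ne6\gamma$. If in addition $\cT(f)<6\gamma$, then
\[
d(f)\ge\sqrt{\delta/3},\qquad\cT(f)-6\gamma y(f)^2\le6\gamma d(f)^2.
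\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cP(f)<0$ and $\|f\|_2=1$. For $\theta=2\cT/(3|\cP|)$, the function $\theta^{3/2}f(\theta x)$ has $\cG=0$ and energy $2\cT^3/(27\cP^2)$. This energy is at least $\gamma$, which is (1). For smaller mass, apply this to $f/\|f\|_2$. The first assertion follows from (1), and is trivial if $\cP\ge0$.

Put $q=(\cT/6\gamma)^{1/2}\ge y$. Then $\cE\ge\gamma(3q^2-2q^3)$, so $\delta\le(1-q)^2(1+2q)$. Hence $q\ne1$, and $q<1$ implies $d\ge1-q\ge\sqrt{\delta/3}$. The last inequality is trivial if $\cP>0$. Otherwise $\cT=2\cE+4\gamma y^3$, so $\cT-6\gamma y^2\le2\gamma d^2(1+2y)$.
\end{proof}

We need two representations of the dipolar term. Let $\Pi_0=\nabla\Delta^{-1}\dive$ be the orthogonal projection onto gradients. For $\rho=|f|^2$ put $H=\Pi_0(\rho e_3)$. Then $\m\rho=(\lambda_1-\frac{4\pi}3\lambda_2)\rho+4\pi\lambda_2H_3$. Since $\curl H=0$, $\dive H=\partial_3\rho$ and $\int\rho H_3=\int|H|^2$, the tensor
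\[
\Sigma=\frac12\Big(\lambda_1-\frac{4\pi}3\lambda_2\Big)\rho^2\,\Id+4\pi\lambda_2\Big(\rho\,H\otimes e_3-H\otimes H+\frac12|H|^2\,\Id\Big)
\]
satisfies, for smooth $f$,
\begin{equation}\label{stress}
\sum_l\partial_l\Sigma_{il}=\rho\,\partial_i\m\rho,\qquad\int\tr\Sigma=\frac32\cP(f).
\end{equation}
Next, let $\Pi=\Pi_0$ if $\lambda_2\ge0$ and $\Pi=\Id-\Pi_0$ if $\lambda_2<0$. With $\nu=4\pi|\lambda_2|$ and $Y=\Pi(\rho e_3)$,
\begin{equation}\label{Y}
\m\rho=\mu\rho+\nu Y_3,\qquad\cP(f)=\int\mu\rho^2+\nu|Y|^2.
\end{equation}

\section{Perturbative results}\label{sec:pert}
The three lemmas of this section are proved in Appendix \ref{appB}. The first two reduce our theorems to a priori bounds for regular solutions.

\begin{lemma}\label{lem:lip}
Let $u,\tilde u\in\mathcal C(I;L^2)$ be solutions on $I\ni0$ with $\|u\|_{L^8_IL^4}^8+\|\tilde u\|_{L^8_IL^4}^8\le B$. Then
\[
\|u-\tilde u\|_{L^\infty_IL^2\cap L^{8/3}_IL^4}\le e^{C(1+B)}\|u(0)-\tilde u(0)\|_2.
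\]
\end{lemma}

\begin{lemma}\label{lem:limit}
Let $u_0\in H^s$, $\frac12\le s\le1$. Let $u_n$ be maximal regular solutions with $u_n(0)\to u_0$ in $L^2$, whose $L^8L^4$ norms on their lifespans are at most $B$. Then \eqref{GP} has a unique solution $u\in\mathcal C(\R;H^s)\cap L^8L^4$. It satisfies $\|u\|_{L^8L^4}\le B$ and scatters in $H^s$.
\end{lemma}

The third is a quantitative form of a classical argument, see for instance \cite{Bou,DMu}.

\begin{lemma}\label{lem:quiet}
There are $\eta\in(0,1)$ and $C_1$ with the following property. Let $u$ be regular on a compact interval $I$, with $\|u\|_{L^\infty_IH^{1/2}}\le B$, and let $T\ge\ell\ge C_1B^{12}$. Call an interval $J$ of length $\ell$ \emph{quiet} if $\|u\|_{L^8_JL^4}\le\eta$. Suppose that each subinterval of $I$ of length $T$ contains a quiet interval. Then $I$ is a union of $O(B^8)$ intervals $J$, each of which satisfies $|J|\le T$ or $\|u\|_{L^8_JL^4}\le1$.
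\end{lemma}

\section{A Many-Particle Virial Inequality}
In this section $u$ is a regular solution, $f=|u|$, $\rho=f^2$ and $j=\Im(\bar u\nabla u)$.

\subsection{Construction of the multiplier}
\begin{lemma}\label{lem:X}
For $R\ge2$ there is a vector field $X(t,x)$, smooth in $x$, such that $\Theta=\Id-D_xX$ is symmetric and
\begin{gather}
|X|\lesssim R^3,\qquad0\le\Theta\le\Id,\qquad|D_x\Theta|\lesssim R^{-1},\qquad|D_x^2\Theta|\lesssim R^{-2},\label{X1}\\
|\Theta(t,x)|\le\frac1R\quad\text{whenever}\quad\int_{B(x,2R)}\rho(t)\ge\frac1R.\label{X2}
\end{gather}
Moreover $\cV(t)=\int X\cdot j\,dx$ satisfies
\begin{equation}\label{virial}
\cV'\ge\cQ:=\cG(f)-\int\Theta\nabla f\cdot\nabla f+\frac14\int\rho\,\Delta\tr\Theta-\int\Theta:\Sigma.
\end{equation}
\end{lemma}
\begin{proof}
Let $k=\lceil R^2\rceil$. For $\mathbf x=(x^1,\dots,x^k)\in(\R^3)^k$ set
\[
\cW_0(\mathbf x)=\min_{\mathbf p\in(\R^3)^k}\Big\{\frac12\sum_i|x^i-p^i|^2+3R\sum_{i<l}|p^i-p^l|\Big\},
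\]
and let $\mathbf p(\mathbf x)$ be the minimizer. This is the Moreau envelope of a convex function \cite{Mor}. So $\cW_0$ is convex and $C^{1,1}$, with $\nabla\cW_0=\mathbf x-\mathbf p$ and $0\le D^2\cW_0\le\Id$ a.e. It is invariant under permutations. The penalty is $3Rk$-Lipschitz in each $p^i$, so $|\nabla_{x^i}\cW_0|\le3Rk$.

We claim that $p^i=p^l$ whenever $|x^i-x^l|\le6R$. Replace $p^i$ and $p^l$ by their midpoint. The penalty decreases by at least $3R|p^i-p^l|$, while the quadratic part changes by $\frac12(x^i-x^l)\cdot(p^i-p^l)-\frac14|p^i-p^l|^2$. Minimality gives the claim.

Suppose that $\mathbf p$ is differentiable at $\mathbf x$, and that $|x^l-x^1|<6R$ for $n$ indices $l$, including $l=1$. By the claim, the range of $D\mathbf p$ lies in the subspace where these $n$ components agree. For a.e.\ such $\mathbf x$ the matrix $D\mathbf p$ is symmetric and lies between $0$ and $\Id$, so it is bounded above by the orthogonal projection onto that subspace. Looking at the first diagonal block, we get
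\begin{equation}\label{block}
\Id-D^2_{x^1}\cW_0\le n^{-1}\Id.
\end{equation}

Let $\cW$ be obtained by convolving $\cW_0$, in each variable $x^i$, with the same standard mollifier supported in $B(0,R)$. Define
\[
X(t,x)=\int\nabla_{x^1}\cW(x,x^2,\dots,x^k)\prod_{i\ge2}\rho(t,x^i)\,dx^2\cdots dx^k.
\]
Then \eqref{X1} is clear. Moreover \eqref{block} holds for $\cW$, if $n$ now counts the indices with $|x^l-x^1|\le2R$. Put $q=\int_{B(x,2R)}\rho$. Under the product measure, $n-1$ is binomial with parameters $k-1$ and $q$. The mean of $1/n$ is therefore $(1-(1-q)^k)/(kq)\le1/(kq)$. This proves \eqref{X2}.

The function $\Phi=\prod_iu(t,x^i)$ solves $i\partial_t\Phi+\frac12\Delta\Phi=\sum_i(\m\rho)(x^i)\Phi$ on $\R^{3k}$, and $k\cV=\Im\int\bar\Phi\,\nabla\cW\cdot\nabla\Phi$. The virial identity gives
\[
k\cV'=\int D^2\cW\,\nabla\Phi\cdot\nabla\bar\Phi-\frac14\int|\Phi|^2\Delta^2\cW-k\int\rho\,X\cdot\nabla\m\rho.
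\]
As $D^2\cW\ge0$, the first integral does not increase if $\Phi$ is replaced by $|\Phi|$. For $i\ne l$, the product structure gives $\nabla_{x^i}|\Phi|\otimes\nabla_{x^l}|\Phi|=\frac14\nabla_{x^i}\otimes\nabla_{x^l}|\Phi|^2$. So the $(i,l)$ block contributes $\frac14\int|\Phi|^2\Delta_{x^i}\Delta_{x^l}\cW$, which cancels the corresponding part of the second integral. Only the diagonal blocks remain, and by \eqref{stress}
\[
\cV'\ge\int DX\,\nabla f\cdot\nabla f-\frac14\int\rho\,\Delta\dive X+\int DX:\Sigma=\cQ.\qedhere
\]
\end{proof}

\subsection{Lower bounds}
From now on $R=M^6$ with $M\ge2$. We fix a time and put
\[
\zeta=(1+\|u\|_4^4)\big(M^{-1}+\|u_{>M}\|_4\big).
\]

\begin{prop}\label{prop:Q}
The following bounds hold.
\begin{itemize}
\item[(1)] $\cQ\ge-C(1+\|u\|_4^4)$.
\item[(2)] If $0<d\le d(u)$ and $\zeta\le d/C$, then $\cQ\ge C^{-1}d\,\|u\|_4^{8/3}-C\zeta$.
\item[(3)] In the unstable regime there is $d_0\in(0,\frac12)$, independent of $M$, such that $\cQ\ge\gamma\,d(u)$ whenever $\cE(u)<\gamma$, $\cT(u)<6\gamma$, $d(u)\le d_0$ and $\zeta\le d_0^2$.
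\end{itemize}
\end{prop}
\begin{proof}
Part (1) follows from \eqref{X1} and $\|\Sigma\|_1\lesssim\|u\|_4^4$. In the rest of the proof $\zeta\le1$.

\emph{Step 1: localization.} Let $\Omega=\{x:\int_{B(x,R)}\rho\ge1/R\}$. We claim that
\begin{equation}\label{outside}
\|\rho\|_{L^2(\Omega^c)}+\|H\|_{L^2(\Omega^c)}\lesssim M^{-1}+\|u\|_4\|u_{>M}\|_4.
\end{equation}
Both functions have the form $\mathsf a\rho$, where the symbol of $\mathsf a$ is homogeneous of degree zero and smooth away from the origin. We have $\|\rho_{>4M}\|_2\lesssim\|u\|_4\|u_{>M}\|_4$ and $\|\rho_{\le1/M}\|_2\lesssim M^{-3/2}$. The kernel of $\mathsf a(P_{\le4M}-P_{\le1/M})$ is $O(\min\{M^3,|x|^{-3}\})$ and has $L^1$ norm $O(\log M)$. So the remaining part of $\mathsf a\rho$ is $O(M)$ in $L^1$, and $O(M^3/R+R^{-3})=O(M^{-3})$ in $L^\infty(\Omega^c)$. This proves \eqref{outside}.

Let $\psi=\max\{0,1-\operatorname{dist}(x,\Omega)/R\}$, with $\psi=0$ if $\Omega$ is empty, and let $g=\psi f$. Then $\|g\|_2\le1$, and $|\Theta|\le1/R$ where $\psi\neq0$. From \eqref{outside},
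\begin{equation}\label{loc1}
\int|\Theta|(\rho^2+|H|^2)+|\cP(g)-\cP(u)|\lesssim\zeta,\qquad\|u\|_4^4-\|g\|_4^4\lesssim\zeta^2.
\end{equation}
Since $\|\nabla g\|_2\le\|\psi\nabla f\|_2+1/R$, we also have
\begin{equation}\label{loc2}
\int(1-|\Theta|)|\nabla f|^2\ge\Big(1-\frac1R\Big)\int\psi^2|\nabla f|^2\ge\Big(1-\frac2R\Big)\cT(g)-\frac1R.
\end{equation}

\emph{Step 2: proof of (2).} By \eqref{loc1}, \eqref{loc2} and Lemma \ref{lem:var},
\[
\cQ\ge\big(1-2/R-y(g)\big)\cT(g)-C\zeta.
\]
If $\zeta/d$ is small, then $y(g)^3\le y(u)^3+C\zeta\le1-d/2$. Hence $y(g)\le1-d/6$, and also $2/R\le d/12$. It remains to note that $\cT(g)\gtrsim\|g\|_4^{8/3}\ge\|u\|_4^{8/3}-C\zeta$.

\emph{Step 3: proof of (3).} Write $y=y(u)\ge\frac12$ and $d=d(u)>0$. By Lemma \ref{lem:var}, $\cT(f)\le6\gamma(y^2+d^2)$ and $\cT(g)\ge6\gamma y(g)^2\ge6\gamma y^2-C\zeta$. So \eqref{loc1} and \eqref{loc2} give
\begin{equation}\label{small}
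\frac1R+\int|\Theta|\big(|\nabla f|^2+\rho^2+|H|^2\big)\lesssim d_0^2.
\end{equation}
We now show that $\cQ-\cG(f)$ is of size $d_0d$, by writing it as a first variation at an almost minimizer. For $|s|\le\frac12$ the map $\phi_s(x)=x+s(x-X(x))$ is a diffeomorphism of $\R^3$. Put $B_s=(\Id+s\Theta)^{-1}$ and $J_s=\det(\Id+s\Theta)$, and define $f_s$ by $f_s\circ\phi_s=J_s^{-1/2}f$. Then $\|f_s\|_2=1$, and by \eqref{X1} and \eqref{small}
\begin{gather*}
\cT(f_s)=\int\Big|B_s\Big(\nabla f-\frac f2\nabla\log J_s\Big)\Big|^2=\cT(f)+sT_1+O(s^2d_0^2),\\
T_1=-2\int\Theta\nabla f\cdot\nabla f+\frac12\int\rho\,\Delta\tr\Theta.
\end{gather*}
For the potential energy, we have $\int f_s^4=\int\rho^2/J_s$ and
\[
\|\Pi_0(f_s^2e_3)\|_2^2=\sup_Z\int2f_s^2Z_3-|Z|^2=\sup_Z\int2\rho\,e_3\cdot B_sZ-J_s|B_sZ|^2,
\]
where $Z$ runs over gradients in $L^2$. Write $Z=H+Z'$ in the last integral. As $\rho e_3-H$ is orthogonal to gradients, the part linear in $Z'$ is $O(|s|d_0\|Z'\|_2)$. The quadratic part is at most $-C^{-1}\|Z'\|_2^2$. So the supremum is the value at $Z=H$, up to $O(s^2d_0^2)$. Expanding in $s$ we find
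\[
\cP(f_s)=\cP(f)+sP_1+O(s^2d_0^2),\qquad P_1=-2\int\Theta:\Sigma=O(d_0^2).
\]
In particular $\cQ=\cG(f)+\frac12(T_1+P_1)$. The derivative of $6\gamma y^2$ with respect to $\cP$ is $-1/y$. Thus, for small $d_0$, Lemma \ref{lem:var} yields
\[
0\le\cT(f_s)-6\gamma y(f_s)^2\le6\gamma d^2+s(T_1+P_1/y)+Cs^2d_0^2.
\]
Taking $s=\pm d/(2d_0)$ gives $|T_1+P_1/y|\lesssim d_0d$, and hence $|T_1+P_1|\lesssim d_0d$. Since $\cG(f)\ge d\,\cT(f)\ge\frac32\gamma d$, part (3) follows for $d_0$ small.
\end{proof}

\section{Bounds on the Scattering Norm}
\subsection{A polynomial bound}
The next result allows a rough part $h$, which is needed for Theorem \ref{main}.

\begin{prop}\label{prop:poly}
Let $N$ be large, and let $u=v+h$ be a regular solution on a compact interval $I$, with $v\in\mathcal C(I;H^1)$. Assume that on $I$
\[
\|v\|_2\le1,\quad\cT(v)\le N,\quad d(v)\ge\frac1N,\qquad\text{and}\qquad\|h\|_{L^\infty_IH^{1/2}}+\|h\|_{L^4_IL^4}+\|h\|_{L^8_IL^4}\le\frac\eta2.
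\]
Then $\|u\|_{L^8_IL^4}\le\frac12N^{100}$.
\end{prop}
\begin{proof}
Take $M=N^{40}$. Then $\|v\|_4^4\lesssim N^{3/2}$, $\|v_{>M}\|_4\lesssim N^{-19/2}$ and $\|u\|_{H^{1/2}}\lesssim N^{1/4}$. Also $|\cV|\lesssim\|X\|_{W^{1,\infty}}\|u\|_{H^{1/2}}^2\lesssim N^{721}$.

At times when $\|h\|_4\le N^{-10}$, we have $\zeta+|\cP(u)-\cP(v)|\lesssim N^{-8}$, so $d(u)\ge1/(6N)$. There we use Proposition \ref{prop:Q}(2), together with $\|v\|_4^{8/3}\gtrsim N^{-2}\|v\|_4^8$. At the other times we use Proposition \ref{prop:Q}(1). In both cases
\[
\cV'\ge C^{-1}N^{-3}\|v\|_4^8-C\big(N^{-8}+N^{42}\|h\|_4^4\big).
\]
Hence $\int_J\|v\|_4^8\,dt\lesssim N^{-5}|J|+N^{724}$ for all intervals $J\subset I$. If $|J|=N^{730}$, then $J$ contains an interval of length $N^4$ on which the integral is $O(1/N)$. This interval is quiet. Lemma \ref{lem:quiet}, with $\ell=N^4$ and $T=N^{730}$, gives $\|u\|_{L^8_IL^4}^8\lesssim N^2\cdot N^{730}\cdot N^3$.
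\end{proof}

As a byproduct, the scattering criterion of \cite{DFH} holds in the whole unstable regime, and with a bound.

\begin{corollary}
In the unstable regime, let $u$ be an $H^1$ solution of mass $c$ with $-\cP(u(t))\le4(1-\delta)\gamma(c)$ on $[0,T_{max})$, where $0<\delta<1$. Then $T_{max}=\infty$, $u$ scatters forward in time, and
\[
\|u\|_{L^8_{(0,\infty)}L^4}\lesssim(c|\cE(u)|+1/\delta)^{100}.
\]
\end{corollary}
\begin{proof}
Let $c=1$. Then $\cT(u)\le2\cE(u)+4\gamma$ and $d(u)\ge\delta/3$, so $T_{max}=\infty$. On compact intervals, approximate $u$ in $\mathcal C(I;H^1)$ by regular solutions and use Proposition \ref{prop:poly} with $h=0$. Scattering follows as in Lemma \ref{lem:limit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:log}}
\emph{Upper bound.} By Lemma \ref{lem:limit}, after halving $\delta$, we may assume that $u$ is regular. Since $\cT=6\cE-2\cG$, we have $\cT(u_0)<6\gamma$. By Lemma \ref{lem:var} and continuity, $\cT(u(t))<6\gamma$ and $d(t):=d(u(t))\ge\sqrt{\delta/3}$ for all $t$. Thus $u$ is bounded in $H^1$ and Lipschitz in time with values in $H^{-1}$. So $d(t)$ has a modulus of continuity independent of $u$ and $\delta$. We also fix $\ell$ as in Lemma \ref{lem:quiet}, independently of $u$ and $\delta$.

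Since $|j|^2=\rho(|\nabla u|^2-|\nabla|u||^2)$, Lemma \ref{lem:var} gives
\begin{equation}\label{Vd}
|\cV|\lesssim R^3\big(\cT(u)-\cT(|u|)\big)^{1/2}\lesssim R^3d.
\end{equation}
Moreover $\zeta\lesssim M^{-1/4}$. So for large $M$, Proposition \ref{prop:Q} gives
\[
\cV'\ge\gamma d\quad\text{if }d\le d_0,\qquad\cV'\ge C^{-1}\|u\|_4^8-CM^{-1/4}\quad\text{if }d\ge d_0/2.
\]
Let $J$ be an interval of length $\ell$ which is not quiet.

\emph{Case 1: $d>d_0$ somewhere on $J$.} Either $d\ge d_0/2$ on all of $J$, or $J$ contains an interval of length $\gtrsim1$ on which $d_0/2\le d\le d_0$. In both situations the increment of $\cV$ over $J$ is at least $C^{-1}-C\ell M^{-1/4}$. We now fix $M$, independently of $u$ and $\delta$, so that this increment is $\gtrsim1$.

\emph{Case 2: $d\le d_0$ on $J$.} Then $\cV'\gtrsim(\delta+\cV^2)^{1/2}$ on $J$, by \eqref{Vd}.

Recall that $|\cV|\lesssim1$. In both cases, therefore, $\operatorname{arcsinh}(\cV/\sqrt\delta)$ increases over $J$ by at least a fixed positive amount. This function is $O(\log\frac1\delta)$. So every interval of length $C\log\frac1\delta$ contains a quiet one. Lemma \ref{lem:quiet} and $\|u(t)\|_4\lesssim1$ give the upper bound.

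\emph{Lower bound.} Let $e^{i\kappa t}Q$ be a standing wave with mass one, $\cG(Q)=0$ and $\cE(Q)=\gamma$. Choose $q\in[\frac12,1)$ with $3q^2-2q^3=1-\delta$, and let $u_0=\sqrt q\,Q$. Then $\cG(u_0)>0$, $\cE(u_0)=(1-\delta)\gamma(q)$ and $\|u_0-Q\|_2\le\sqrt\delta$. The solution is bounded in $H^1$, uniformly in $\delta$. So Lemma \ref{lem:lip} gives $\|u(t)-e^{i\kappa t}Q\|_2\le e^{C(1+|t|)}\sqrt\delta$. For small $\delta$, interpolation yields $\|u(t)\|_4\ge\frac12\|Q\|_4$ when $|t|\le C^{-1}\log\frac1\delta$. The other values of $\delta$ are covered by $\mathcal S(\delta)\ge\mathcal S(\frac12)>0$. \qed

\section{Almost Conservation of the Truncated Energy}\label{sec:ac}
From now on $\Lambda=\log N$. The aim of this section is the following estimate. None of its constants depends on $A$ or on the length of $I$.

\begin{prop}\label{prop:ac}
There is $C_2\ge1$ such that the following holds for large $N$. Let $1\le A\le Ne^{-C_2\sqrt\Lambda}$, and in the unstable regime let also $A\le\Lambda^{1/4}$. Let $u$ be a regular solution on $I=[0,T]$ with
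\begin{equation}\label{boot}
\sup_I\big(\cT_N(u)+|\cP(u_{\le N})|\big)\le A,\qquad\|u\|_{L^8_IL^4}\le N^{100}.
\end{equation}
Then
\begin{gather}
\sup_{t\in I}|\cE(u_{\le N}(t))-\cE(u_{\le N}(0))|\le\Lambda^{14}A^2/N,\label{ac1}\\
\|u_{>N}\|_{L^\infty_IH^{1/2}\cap L^4_IL^4\cap L^8_IL^4}\lesssim\big(\cT_N(u(0))/N\big)^{1/2}+A/N.\label{ac2}
\end{gather}
\end{prop}

\subsection{The control quantity}
For $1\le L\le N$ put $\eps_L=(A/L)^{1/2}\ge N^{-1/2}$. By \eqref{boot} and Bernstein's inequality, at each time
\begin{equation}\label{fixed}
\cT(u_{\le L})\le A,\qquad\|u_{\le L}\|_\infty\lesssim\eps_LL,\qquad\sum_{M\in2^\N L}M\|u_{>M}\|_2^2\lesssim\frac{\cT_N(u)}L\le\eps_L^2.
\end{equation}
Let $J\subset I$ be a compact interval with left endpoint $t_J$. We use the space $V(J)$ recalled in Appendix \ref{appA}, and its subspace $V_L(J)$ of functions with frequencies in $|\xi|\ge L/2$. Set
\begin{gather*}
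\|a\|_{B(J,L)}=\sup\{\|az\|_{L^2_JL^2}:\ z\in V_L(J),\ \|z\|_{V(J)}\le1\},\\
\sigma(J,L)^2=\sum_{M\in2^\N L}M\|u_{>M}\|_{V(J)}^2,\qquad\beta(J,L)=\eps_L+\|u\|_{B(J,L)}+\sigma(J,L).
\end{gather*}
The quantity $\beta$ is finite, and it is subadditive when adjacent intervals are joined. The norm $B$ is monotone in $|a|$ and invariant under space translations, so convolution with an integrable kernel is bounded on it. By \eqref{VS}, the Littlewood-Paley inequality, and Bernstein's inequality from $L^{12/5}$ to $L^4$,
\begin{equation}\label{emb}
\|a\|_{B(J,L)}\lesssim\|a\|_{L^8_JL^4},\qquad\|u_{>L}\|_{L^\infty_JH^{1/2}\cap L^{8/3}_JL^4\cap L^8_JL^4}\lesssim\sigma(J,L).
\end{equation}
Since $F(u_{\le M/8})_{>M}=0$, estimate \eqref{VD} gives
\begin{equation}\label{duh}
\|u_{>M}\|_{V(J)}\lesssim\|u_{>M}(t_J)\|_2+\sup_{z\in V_M(J),\ \|z\|_V\le1}\|z\,(F(u)-F(u_{\le M/8}))\|_{L^1_JL^1}.
\end{equation}

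Split $I$ into at most $N^{809}$ \emph{elementary} intervals on which $\|u\|_{L^8L^4}\le1/N$. On such an interval \eqref{VD} gives $\|u\|_{V(J)}\lesssim1$, and the supremum in \eqref{duh} is $O(N^{-2}\|u_{>M/8}\|_V)$. Hence $\sigma\lesssim\eps_L+N^{-2}(\sigma+L^{1/2})$, and
\begin{equation}\label{base}
\beta(J,L)\lesssim\eps_L\quad\text{for elementary }J,\qquad\|u\|_{V(I)}\lesssim N^{809}.
\end{equation}
We put $\tau=N^{-4000}$. The second bound in \eqref{base} will only be used in terms that carry a factor $\tau$.

\subsection{The local energy law}
In this subsection and the next we fix $J$ and $L\le N/16$ with
\[
\beta:=\beta(J,L)\le\Lambda^{-2}.
\]
In particular $L\ge A\Lambda^4$. We write $B=B(J,L)$ and $V=V(J)$, and all time norms are taken over $J$. Let
\[
v=u_{\le16L},\qquad\rho=|v|^2,\qquad j=\Im(\bar v\nabla v),\qquad Y=\Pi(\rho e_3).
\]
Then $\partial_tv=\dot v-ir$, where $\dot v=i(\frac12\Delta v-F(v))$ and $r=P_{\le16L}F(u)-F(v)$. For $\alpha\in\{0,\Lambda\}$ consider the density
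\[
e=\frac12\big(|\nabla v|^2+\mu\rho^2+\nu|Y|^2\big)+\alpha\rho.
\]
Let $W(t,x)$ be real, with $W$ and $\partial_tW$ bounded and continuous, and with space frequencies in $|\xi|\le L$. The gradient of $v\mapsto\int We$ is $\Psi[v]$, where
\[
\Psi[f]=-\dive(W\nabla f)+2\alpha Wf+2\m_W(|f|^2)f,\qquad\m_Wg=\mu Wg+\nu e_3\cdot\Pi\big(W\Pi(ge_3)\big).
\]

\begin{lemma}
There is a vector field $q$ with $|q|\le|\dot v||\nabla v|+\alpha|j|+\nu|Y||\Pi_0j|$ such that
\begin{equation}\label{law}
\frac d{dt}\int We=\int e\,\partial_tW-\int q\cdot\nabla W-\langle\Psi[v],ir\rangle.
\end{equation}
\end{lemma}
\begin{proof}
Put $\dot\rho=2\Re(\bar v\dot v)=-\dive j$. Since $\Re(\dot v\Delta\bar v)=\dot\rho\,\m\rho$, we obtain from \eqref{Y}
\[
\langle\Psi[v],\dot v\rangle=\int W\Big(\dive\big(\Re(\dot v\nabla\bar v)-\alpha j\big)+\nu Y\cdot(\Id-\Pi)(-\dot\rho e_3)\Big).
\]
With $Z=\Pi_0j$, the Helmholtz decomposition of $-\dot\rho e_3$ is $\nabla Z_3+\curl(e_3\times Z)$. So $Y\cdot(\Id-\Pi)(-\dot\rho e_3)$ equals $\dive((e_3\times Z)\times Y)$ if $\lambda_2\ge0$, and $\dive(Z_3Y)$ if $\lambda_2<0$.
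\end{proof}

\begin{lemma}\label{lem:err}
We have
\[
\sigma(J,8L)\lesssim\big(\cT_N(u(t_J))/L\big)^{1/2}+\Lambda\beta^3,\qquad\int_J|\langle\Psi[v],ir\rangle|\,dt\lesssim\Lambda L\beta^4\|W\|_{L^\infty}.
\]
\end{lemma}
\begin{proof}
Below $z,z_1,z_2$ belong to the unit ball of $V_L(J)$.

\emph{Step 1: the potential.} If $b_1,b_2$ have frequencies in $|\xi|\le N$, then
\begin{equation}\label{pot}
\|\m(b_1\bar b_2)z_1z_2\|_{L^1L^1}\lesssim\Lambda\|b_1\|_B\|b_2\|_B+\tau\|b_1\|_{L^8L^{12/5}}\|b_2\|_{L^8L^{12/5}}.
\end{equation}
Indeed, on these frequencies $\m(\Id-P_{\le\tau})$ is a sum of $O(\Lambda)$ dyadic pieces whose kernels are bounded in $L^1$. For the rest, $\|\m P_{\le\tau}(b_1\bar b_2)\|_{L^4L^2}\lesssim\tau\|b_1b_2\|_{L^4L^{6/5}}$ and $\|z_1z_2\|_{L^{4/3}L^2}\lesssim1$.

Let $\mathcal U=\{u\}\cup\{u_{\le M}:M\in2^\N L\}$ and $a=u_{\le L}$. For $f\in\mathcal U$, the difference $g=f-a$ lies in $V_L(J)$, and
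\begin{equation}\label{fg}
\|f\|_B+\|g\|_{L^8L^4}\lesssim\beta,\qquad\|g\|_V\lesssim\beta L^{-1/2},\qquad\|(|a|+|f|)g\|_{L^2L^2}\lesssim\beta^2L^{-1/2}.
\end{equation}
By \eqref{fixed}, $\|ag\|_{L^\infty L^2}\lesssim\beta^2L^{1/2}$. Interpolating, we get $\||f|^2-|a|^2\|_{L^4L^2}\lesssim\beta^2$. Together with \eqref{pot} for $b_1=b_2=a$, this gives
\begin{equation}\label{pot2}
\|\m(|f|^2)z_1z_2\|_{L^1L^1}\lesssim\Lambda\beta^2.
\end{equation}
Writing $F(f)-F(f')=\m(|f|^2)(f-f')+\m(|f|^2-|f'|^2)f'$, we deduce
\begin{equation}\label{tri}
\|z(F(f)-F(f'))\|_{L^1L^1}\lesssim\Lambda\beta^2\|f-f'\|_V,\qquad f,f'\in\mathcal U.
\end{equation}
Insert this in \eqref{duh} and sum over $M\ge8L$. With \eqref{fixed}, this proves the first assertion.

\emph{Step 2: bounds for $r$.} We have $r=P_{\le16L}(F(u)-F(a))-(F(v)-F(a))$. We claim that
\begin{equation}\label{r}
\|zr\|_{L^1L^1}\lesssim\Lambda\beta^3L^{-1/2},\qquad\|r\|_{L^2L^2}\lesssim\Lambda\beta^3L^{1/2}.
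\end{equation}
The first bound follows from \eqref{tri}, applied to the translates of $z$. For the second, note that $r=P_{\le96L}r$, and for $f\in\{u,v\}$ write
\[
F(f)-F(a)=\m(|a|^2)g+\m(|f|^2-|a|^2)a+\m(|f|^2-|a|^2)g.
\]
For the first term use \eqref{pot2} and $\|\m(|a|^2)\|_\infty\lesssim L\|a\|_6^2\lesssim\beta^2L^2$. For the second use \eqref{fg} and $\|a\|_\infty\lesssim\beta L$. The third is $O(\beta^3/L)$ in $L^2L^1$, and Bernstein's inequality costs a factor $L^{3/2}$. This proves \eqref{r}.

\emph{Step 3: the term $\Psi[v]-\Psi[a]$.} Assume $\|W\|_{L^\infty}=1$, so that $|\nabla W|\lesssim L$. The operator $\m_W$ is bounded on $L^2$ and $L^3$, and enlarges frequency supports by at most $L$. So $\|\m_W(|f|^2)\|_\infty\lesssim LA\le L^2$ for $f\in\{a,v\}$. With $g=v-a$, it follows that
\[
|\Psi[v]-\Psi[a]|\lesssim|\Delta g|+L|\nabla g|+L^2|g|+|\m_W(|v|^2-|a|^2)|\,|a|.
\]
The functions $\Delta g$, $L\nabla g$ and $L^2g$ are $O(\beta L^{3/2})$ in $V_L(J)$. The last term is $O(\beta^3L^{1/2})$ in $L^2L^2$. By \eqref{r}, the contribution of $\Psi[v]-\Psi[a]$ is $O(\Lambda L\beta^4)$.

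\emph{Step 4: the term $\Psi[a]$.} In the same way $|\Psi[a]|\lesssim|\Delta a|+L|\nabla a|+L^2|a|$. Hence $\|\Psi[a]\|_B\lesssim L^2\beta$ and $\|\Psi[a]\|_{L^8L^{12/5}}\lesssim L^2\|u\|_V$. As $\Psi[a]$ has frequencies in $|\xi|\le4L$, we may replace $r$ by $F(u)-F(v)$. Expand $F(a+g)=F(a)+F'(a)g+F_2(g)$, where
\[
F_2(g)=\m(|g|^2)a+\m(|a+g|^2-|a|^2)g.
\]
The function $F'(a)(u-v)$ has frequencies in $|\xi|\ge6L$, so it does not contribute. It remains to pair $\Psi[a]$ with $F_2(g)$ for $g=u-a$ and $g=v-a$. In the first term of $F_2$, move $\m$ onto $a\overline{\Psi[a]}$ and use \eqref{pot}. In the second, use the Cauchy-Schwarz inequality and \eqref{fg}. Both are $O(\Lambda\cdot\beta\cdot L^2\beta\cdot\beta^2/L)$, as required.
\end{proof}

\subsection{Gain at higher frequency}
\begin{lemma}\label{lem:gain}
There is a power of two $D\ge16$ such that, if $\beta(J,L)\le\Lambda^{-2}$ and $DL\le N$, then
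\[
\beta(J,DL)\le\Lambda^3\big(\eps_L+\beta(J,L)^2\big).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: positivity on planes.} Take $\alpha=\Lambda$ and put $e_+=|\nabla v|^2+|\mu|\rho^2+\nu|Y|^2+\Lambda\rho$. We claim that
\begin{equation}\label{slice}
\int_{x_1=s}e\sim\int_{x_1=s}e_+\quad\text{for all }s\in\R,\qquad\int_{\R^3}e_+\lesssim\Lambda A.
\end{equation}
In the stable regime the first relation is obvious. In this regime $\cP(f)^{1/2}$ is a seminorm of $|f|^2$, dominated by the $L^2$ norm. The second relation then follows from \eqref{boot}, since
\[
\||u_{\le N}|^2-|v|^2\|_2\le\|u_{\le N}-v\|_3(\|u_{\le N}\|_6+\|v\|_6)\lesssim\eps_LA^{1/2}.
\]
In the unstable regime the second relation follows from $\|v\|_4^4\lesssim A^{3/2}$. For the first, let $v_s=v(s,\cdot)$ be the restriction to the plane. Then $\int_{\R^2}|v_s|^4\lesssim\|v\|_6^3\|\partial_1v\|_2\lesssim A^2$. Combining this with the Gagliardo-Nirenberg inequality in the plane gives
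\[
\int_{\R^2}|v_s|^4\lesssim A\|v_s\|_{L^2(\R^2)}\|\nabla v_s\|_{L^2(\R^2)}\le\Lambda^{-1/4}\int_{x_1=s}\big(|\nabla v|^2+\Lambda\rho\big).
\]
This proves \eqref{slice} for large $N$.

\emph{Step 2: a weight carried by a fast wave.} Let $z$ be a free wave of mass one, with compact frequency support in $\{\xi_1\ge DL/4\}$. Put $n(t,s)=\int_{x_1=s}|z|^2$. Fix a real Schwartz function $\chi_0\ne0$ on $\R$ with frequencies in $[-\frac12,\frac12]$, and set $\chi(s)=L^{1/2}\chi_0(Ls)$. Define
\[
\kappa(s)=\frac1{(L^{-1}+|s|)(1+\tau|s|)},\qquad w=\kappa\ast\chi^2\ast n,\qquad W(t,x)=\int_{-\infty}^{x_1}w(t,s)\,ds.
\]
Then $W$ has frequencies in $|\xi|\le L$, and $0\le W\lesssim\|\kappa\|_{L^1}\lesssim\Lambda$. The function $\chi(s-x_1)z$ has frequencies in $\{\xi_1\ge DL/8\}$. Hence
\[
\int\chi(s-x_1)^2\,\Im(\bar z\partial_1z)\,dx\ge\frac{DL}8(\chi^2\ast n)(s),
\]
and the continuity equation for $z$ gives
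\begin{equation}\label{Wt}
\partial_tW\le-DLw/8.
\end{equation}

Since $\kappa(s+s')\le(1+L|s'|)^2\kappa(s)$, we have $w\sim\kappa\ast n$ and $w(s+s')\le(1+L|s'|)^2w(s)$. The latter bound implies $\int w|\Delta v|^2\lesssim L^2\int w|\nabla v|^2$. Next, the maximal function of $\kappa$ is at most $C\Lambda(L^{-1}+|s|)^{-1}\lesssim\Lambda(\kappa+\tau)$. So $w(t,x_1)+\tau$ is an $A_1$ weight on $\R^3$ with constant $O(\Lambda)$. The norm of a Riesz transform on a weighted $L^2$ space is at most a constant times the $A_2$ constant of the weight \cite{Pet}, which is at most the $A_1$ constant. As $|j|\lesssim\beta L|\nabla v|$ and $\beta\le\Lambda^{-2}$, we get
\[
\int w|\Pi_0j|^2\lesssim\Lambda^4\int(w+\tau)|j|^2\lesssim L^2\int w|\nabla v|^2+\Lambda^4\tau\|j\|_2^2.
\]
Finally $|F(v)|\lesssim Le_+^{1/2}$ and $\Lambda|j|\le Le_+$. Therefore, with a constant independent of $D$,
\begin{equation}\label{flux}
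\int w|q|\lesssim L\int we_++\tau\|j\|_2^2.
\end{equation}
The last term is harmless, since $\tau\|j\|_{L^2L^2}^2\lesssim\tau L^3\|u\|_{L^4L^3}^4\le1$ by \eqref{base}.

\emph{Step 3: the bilinear estimate.} Integrate \eqref{law} over $J$. By \eqref{slice} and \eqref{Wt}, we can fix $D$ so large that $\int e\,\partial_tW$ absorbs the first term on the right of \eqref{flux}. Then Lemma \ref{lem:err} gives
\[
L\int_J\int we_+\lesssim\Lambda^2A+\Lambda^2L\beta^4.
\]
As $v$ has frequencies in $|\xi|\le16L$, we have $\|v_s\|_{L^\infty(\R^2)}^2\lesssim\Lambda\|v_s\|_{H^1(\R^2)}^2$. Also, $v$ is reproduced by convolution in $x_1$ with a kernel which is $O(L(1+L|s|)^{-2})$, and hence $O(\kappa)$. It follows that $\|v_s\|_{L^\infty(\R^2)}^2\lesssim\Lambda\int\kappa(s-x_1)e_+\,dx$. Multiplying by $n(t,s)$ and integrating, we obtain
\begin{equation}\label{bil}
\|vz\|_{L^2L^2}\lesssim b:=\Lambda^{3/2}(\eps_L+\beta^2).
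\end{equation}
The argument applies equally in each of the six directions $\pm e_i$. By a decomposition in frequency and density, \eqref{bil} holds for every free wave of mass one with frequencies in $|\xi|\ge DL/2$.

\emph{Step 4: conclusion.} Let $z$ be in the unit ball of $V_{DL}(J)$, and write $z=\sum z_k$ as in Appendix \ref{appA}. Then $\|vz_k\|_{L^2L^2}\lesssim\min\{b,N^{100}2^{-k/4}\}$, by \eqref{bil} and by H\"older's inequality. Since $b\ge N^{-1/2}$, summation gives $\|v\|_{B(J,DL)}\lesssim\Lambda b$. By \eqref{emb} and Lemma \ref{lem:err},
\[
\|u-v\|_{B(J,DL)}+\sigma(J,DL)\lesssim\sigma(J,8L)\lesssim\eps_L+\Lambda\beta^3.
\]
Thus $\beta(J,DL)\lesssim\Lambda^{5/2}(\eps_L+\beta^2)$, which proves the lemma for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ac}]
Let $\eps=\eps_N\le e^{-C_2\sqrt\Lambda/2}$. For large $N$ this is smaller than any fixed negative power of $\Lambda$. Put $L_i=D^{-i}N/16$ and $p=\lfloor\eps^{-1/6}\rfloor$. Let $n$ be the largest integer with $\eps_{L_n}\le\eps^{3/4}$, so that $n\sim\log\frac1\eps$.

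We claim that, for $i=n,\dots,1$, any union $J$ of at most $p^{n-i}$ consecutive elementary intervals satisfies $\beta(J,L_i)\le\eps^{2/3}$. For $i=n$ this is \eqref{base}. Assume it for $i$, and let $J$ be a union of at most $p^{n-i+1}$ such intervals. By subadditivity $\beta(J,L_i)\le\eps^{1/2}$. Lemma \ref{lem:gain} then gives $\beta(J,L_{i-1})\le\Lambda^3(\eps^{3/4}+\eps)\le\eps^{2/3}$, and the claim follows.

Now $\log p^{n-1}\gtrsim(\log\frac1\eps)^2\ge C_2^2\Lambda/4$. So $p^{n-1}\ge N^{809}$ if $C_2$ is large, and $\beta(I,L_1)\le\eps^{2/3}$. One more use of Lemma \ref{lem:gain} gives $\beta(I,N/16)\lesssim\Lambda^3\eps$.

Apply \eqref{law} and Lemma \ref{lem:err} with $J=I$, $L=N/16$, $W=1$ and $\alpha=0$. The energy of $u_{\le N}$ varies by $O(\Lambda^{13}N\eps^4)$, which gives \eqref{ac1}. Estimate \eqref{ac2} follows from \eqref{emb} and the first part of Lemma \ref{lem:err}, since $\Lambda^{10}\eps^3\le\eps^2$.
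\end{proof}

\section{Scattering of Rough Solutions}
\begin{proof}[Proof of Theorem \ref{main}]
Let $c=1$, $C_0=2C_2$, $\omega=e^{C_0\sqrt\Lambda}$ and $\gamma_N=\gamma_N(1)$. Condition \eqref{hyp} is open in $H^{1/2}$ and invariant under complex conjugation. By Lemma \ref{lem:limit} and time reversal, it suffices to prove that $\|u\|_{L^8_IL^4}\le\frac12N^{100}$ for a regular solution on $I=[0,T]$ whose datum satisfies \eqref{hyp}.

Put $v=u_{\le N}$ and $h=u_{>N}$. Since $\cT_N=6\cE_N-2\cG_N$, at time zero we have
\[
\cT(v)\le\cT_N(u_0)<6\gamma_N,\qquad|\cP(v)|\le6\gamma_N,\qquad\cE(v)\le\cE_N(u_0)<\gamma_N.
\]
Let $A=C_*(1+\gamma_N)$. The constant $C_*\ge24$ is fixed below, and $N_0$ is chosen after it. For large $N$ this $A$ is admissible in Proposition \ref{prop:ac}, and \eqref{boot} holds for small $T$. By continuity, it is enough to show that \eqref{boot} implies the same two bounds with a factor $\frac12$.

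\emph{Case 1: the stable regime.} Here $\gamma_N=N/\omega$, so $\Lambda^{14}A^2/N\le\gamma_N$ for large $N$. By \eqref{ac1}, $\cT(v)+\cP(v)\le4\gamma_N$ on $I$. Both terms are nonnegative, and $d(v)=1$.

\emph{Case 2: the unstable regime.} Here $\gamma-\gamma_N=\gamma\gamma_N\omega/N\gtrsim\omega/N$, while $\Lambda^{14}A^2/N\le\Lambda^{15}/N$. By \eqref{ac1}, $\cE(v)\le(1-3/N)\gamma$ on $I$. Lemma \ref{lem:var} and continuity give $\cT(v)<6\gamma$ and $d(v)\ge N^{-1/2}$ on $I$. In particular $|\cP(v)|\lesssim1$.

In both cases \eqref{ac2} yields
\[
\cT_N(u)+|\cP(v)|\lesssim\cT(v)+|\cP(v)|+N\|h\|_{H^{1/2}}^2\lesssim1+\gamma_N+A^2/N\lesssim1+\gamma_N,
\]
with constants independent of $C_*$ once $N$ is large. We fix $C_*$ so that the left side is at most $A/2$. The right side of \eqref{ac2} tends to zero as $N\to\infty$. So Proposition \ref{prop:poly} applies, and gives $\|u\|_{L^8_IL^4}\le\frac12N^{100}$.
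\end{proof}

\appendix
\section{}\label{appA}
We use the dispersive estimate and the Strichartz estimates for pairs with $\frac2q+\frac3r=\frac32$ and $q>2$, see \cite{C}. Sobolev embedding and the Hardy-Littlewood-Sobolev inequality give also
\begin{equation}\label{str}
\|U(t)f\|_{L^8L^4}\lesssim\|f\|_{\dot H^{1/2}},\qquad\Big\|\int_{t_0}^tU(t-s)G(s)\,ds\Big\|_{L^8L^4}\lesssim\|G\|_{L^{8/3}L^{4/3}}.
\end{equation}

We recall some standard facts on functions of bounded quadratic variation, see \cite{HHK}. For a compact interval $J$, the space $V(J)$ consists of the right-continuous $z:J\to L^2$ for which
\[
\|z\|_{V(J)}=\sup_J\|z(t)\|_2+\sup_{t_0<\dots<t_n}\Big(\sum_i\|U(-t_i)z(t_i)-U(-t_{i-1})z(t_{i-1})\|_2^2\Big)^{1/2}
\]
is finite. This norm is subadditive when adjacent intervals are joined.

Let $\|z\|_{V(J)}\le1$. Approximate $U(-t)z(t)$ by the step function which is updated whenever the error reaches $2^{-k}$. It has at most $4^k+1$ steps. Taking differences, we get $z=\sum_{k\ge0}z_k$, where $z_k$ consists of $O(4^k)$ free waves on disjoint time intervals. Each wave has $L^2$ norm $O(2^{-k})$, and its frequencies lie in the frequency support of $z$. For the pairs above, $\|z_k\|_{L^q_JL^r}\lesssim2^{(2/q-1)k}$, and so
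\begin{equation}\label{VS}
\|z\|_{L^q_JL^r}\lesssim\|z\|_{V(J)}.
\end{equation}
If $i\partial_tz+\frac12\Delta z=G\in L^1_JL^2$, then testing with $\sum_i1_{[t_{i-1},t_i)}U(t)f_i$, where $\sum\|f_i\|_2^2=1$, gives
\begin{equation}\label{VD}
\|z\|_{V(J)}\lesssim\|z(t_J)\|_2+\sup_{\|z'\|_{V(J)}\le1}\int_J|\langle G,z'\rangle|\,dt.
\end{equation}

\section{}\label{appB}
Here we prove the statements of Section \ref{sec:pert}.

\begin{proof}[Proof of Lemma \ref{lem:lip}]
By H\"older's inequality,
\[
\|F(u)-F(\tilde u)\|_{L^{8/5}L^{4/3}}\lesssim\big(\|u\|_{L^8L^4}^2+\|\tilde u\|_{L^8L^4}^2\big)\|u-\tilde u\|_{L^{8/3}L^4}.
\]
Split $I$ into $O(1+B)$ intervals on which the bracket is small, and apply the Strichartz estimates on each.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
For each $k$, the Gagliardo-Nirenberg inequality gives $\|F(f)\|_{W^{k,4/3}}\le C_k\|f\|_4^2\|f\|_{W^{k,4}}$. So all Sobolev norms of $u_n$ stay bounded, and $u_n$ is global. By Lemma \ref{lem:lip}, $(u_n)$ is bounded and Cauchy in $L^\infty L^2\cap L^{8/3}L^4$. Its limit $u$ is a solution with $\|u\|_{L^8L^4}\le B$, and it is unique by the same lemma. As $F(u)\in L^{8/5}L^{4/3}$, it scatters in $L^2$.

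Let $\delta_af=f(\cdot+a)-f$. Applying Lemma \ref{lem:lip} to $u$ and its translates gives
\[
\|\delta_au\|_{L^\infty L^2\cap L^{8/3}L^4}\le C(B)\|\delta_au_0\|_2.
\]
For $s<1$ we have $\|f\|_{\dot H^s}^2=c_s\int\|\delta_af\|_2^2|a|^{-3-2s}\,da$. So continuity and scattering in $H^s$ follow from those in $L^2$, by dominated convergence. For $s=1$, letting $a\to0$ gives $\nabla u\in L^{8/3}L^4$. Then $F(u)\in L^{8/5}W^{1,4/3}$, and the Strichartz estimates conclude the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quiet}]
We may assume that $\min I=0$. By \eqref{str}, $I$ splits into $O(\eta^{-8}B^8)$ intervals $J$ with $\|U(t)u(0)\|_{L^8_JL^4}\le\eta$. If $|J|>T$, choose a quiet interval $[t_0-\ell,t_0]$ in the initial segment of $J$ of length $T$. For $t\ge t_0$ put
\[
g(t)=\int_0^{t_0-\ell}U(t-s)F(u(s))\,ds.
\]
Duhamel's formula gives $\|g(t)\|_2\le2$. Since $\|F(u)\|_1\lesssim\|u\|_3^3\lesssim B^3$, we have $\|g(t)\|_\infty\lesssim B^3(t-t_0+\ell)^{-1/2}$. By interpolation, $\|g\|_{L^8_{[t_0,\infty)}L^4}\lesssim B^{3/2}\ell^{-1/8}$, which is at most $\eta$ if $C_1$ is large. By \eqref{str}, the function $x(t)=\|u\|_{L^8_{[t_0,t]}L^4}$ then satisfies $x\le2\eta+C(\eta+x)^3$ for $t\in J$, $t\ge t_0$. If $\eta$ is small, continuity gives $x\le3\eta\le1$. It remains to split $J$ at $t_0$.
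\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} P. Antonelli and C. Sparber, \emph{Existence of solitary waves in dipolar quantum gases}, Phys. D 240 (2011).
\bibitem{Ban} V. Banica, \emph{Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004).
\bibitem{BF} J. Bellazzini and L. Forcella, \emph{Asymptotic dynamic for dipolar quantum gases below the ground state energy threshold}, J. Funct. Anal. 277 (2019); arXiv:1808.01626.
\bibitem{BJ} J. Bellazzini and L. Jeanjean, \emph{On dipolar quantum gases in the unstable regime}, SIAM J. Math. Anal. 48 (2016).
\bibitem{Bou} J. Bourgain, \emph{Scattering in the energy space and below for 3D NLS}, J. Anal. Math. 75 (1998).
\bibitem{CMS} R. Carles, P. Markowich and C. Sparber, \emph{On the Gross-Pitaevskii equation for trapped dipolar quantum gases}, Nonlinearity 21 (2008).
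\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{CSSWZ} M. Chen, J. Shen, Q. Su, Y. Wu and Z. Zhao, \emph{Scattering for the radial defocusing cubic Schr\"odinger equation in $\dot H^{1/2}(\R^3)$}, arXiv:2612.50887.
\bibitem{CHVZ} J. Colliander, J. Holmer, M. Visan and X. Zhang, \emph{Global existence and scattering for rough solutions to generalized nonlinear Schr\"odinger equations on $\R$}, Commun. Pure Appl. Anal. 7 (2008).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004).
\bibitem{DFH} V. D. Dinh, L. Forcella and H. Hajaiej, \emph{Mass-energy threshold dynamics for dipolar quantum gases}, Commun. Math. Sci. 20 (2022); arXiv:2009.05933.
\bibitem{Dod} B. Dodson, \emph{Global well-posedness and scattering for nonlinear Schr\"odinger equations with algebraic nonlinearity when $d=2,3$ and $u_0$ is radial}, Camb. J. Math. 7 (2019).
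\bibitem{DMu} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the non-radial focusing NLS}, Math. Res. Lett. 25 (2018).
\bibitem{DHR} T. Duyckaerts, J. Holmer and S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res. Lett. 15 (2008).
\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Scattering norm estimate near the threshold for energy-critical focusing semilinear wave equation}, Indiana Univ. Math. J. 58 (2009).
\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{HJBV} T. Hocking, A. Joulin, F. Bach and J.-P. Vert, \emph{Clusterpath: an algorithm for clustering using convex fusion penalties}, Proceedings of ICML, 2011.
\bibitem{HR} J. Holmer and S. Roudenko, \emph{A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation}, Comm. Math. Phys. 282 (2008).
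\bibitem{Ma} Z. Ma, \emph{Scattering norm estimate near the threshold for the energy-subcritical NLS}, arXiv:2509.01505.
\bibitem{Mor} J.-J. Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France 93 (1965).
\bibitem{Pet} S. Petermichl, \emph{The sharp weighted bound for the Riesz transforms}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{SZ} Q. Su and Z. Zhao, \emph{Global well-posedness and scattering for the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$, $s>\frac12$}, arXiv:2609.24830.
\bibitem{Y} B. Yang, \emph{Finite-time blowup for the 3D focusing cubic nonlinear Schr\"odinger equation}, arXiv:2611.40675.
\end{thebibliography}

\end{document}
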